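\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}} \def\bZ{\mathbb{Z}}
\def\sA{\mathcal{A}} \def\sB{\mathcal{B}} \def\sC{\mathcal{C}}
\def\sE{\mathcal{E}} \def\sF{\mathcal{F}} \def\sQ{\mathcal{Q}}
\def\fD{\mathfrak{D}} \def\fE{\mathfrak{E}}
\def\eps{\varepsilon} \def\lam{\lambda} \def\gam{\gamma}
\def\wt{\widetilde}

\begin{document}

\title{\bf A short proof of the uniqueness of\\ Brownian motion on Sierpinski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barlow, Bass, Kumagai and Teplyaev showed that the non-zero conservative
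local regular Dirichlet forms on a generalized Sierpinski carpet which
respect its local symmetries are all proportional, and are scale invariant.
We give an elementary proof of this theorem in its full generality. Each
such form is compared directly with one sequence of discrete energies. No
coupling, Harnack inequality, Poincar\'e inequality or heat kernel estimate
is used.
\end{abstract}

\section{Introduction}

Cut a square into nine congruent squares, discard the middle one, and
repeat the operation in each of the other eight. The limit is the standard
Sierpinski carpet. Other symmetric patterns, in any dimension $d\ge2$, give
the {\sl generalized Sierpinski carpets} (GSCs). Barlow and Bass
\cite{BB1,BB4} obtained diffusions on these sets as subsequential limits of
reflecting Brownian motions, and Kusuoka and Zhou \cite{KZ} found a second
construction, based on graph approximations.

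Neither construction shows that the limit is canonical. On finitely
ramified fractals the corresponding question can be reduced to a finite
dimensional one, as in \cite{Sab}, but a GSC is infinitely ramified.
Uniqueness was proved by Barlow, Bass, Kumagai and Teplyaev \cite{BBKT}.
Starting from an arbitrary locally symmetric Dirichlet form, they estimate
the probabilities of certain moves of its diffusion, construct a coupling,
and deduce an elliptic Harnack inequality. Together with resistance
estimates this gives two-sided heat kernel bounds, and these identify the
form, up to constants, with a Besov seminorm. Thus any two of the forms are
uniformly comparable, and a short subtraction argument finishes the proof.

There are several later results in the plane. Cao and Qiu \cite{CQ} prove
uniqueness of symmetric self-similar resistance forms on unconstrained
carpets. On the standard carpet, Yang \cite{Y} proves uniqueness of
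self-similar $p$-energies, and Cao, Chen and Qiu \cite{CCQ} dispense with
rotational symmetry for forms which are assumed to satisfy heat kernel
bounds. For all GSCs, Murugan \cite{M} has given an analytic proof of the
existence of a diffusion with such bounds. We know of no proof other than
that of \cite{BBKT} which gives uniqueness on every GSC without assuming
self-similarity or heat kernel bounds. The purpose of this paper is to give
a short one.

\medskip
Fix a GSC $F\subset\bR^d$, with normalized Hausdorff measure $\mu$. Denote
by $\fE$ the class of Dirichlet forms on $L^2(F,\mu)$ that are non-zero,
local, regular, conservative and $F$-invariant. The last term, and the term
scale invariant, have the same meaning as in \cite{BBKT}; see
Definitions \ref{d:inv} and \ref{d:scale}. We prove
\cite[Theorem 1.2]{BBKT}:

\begin{theorem}\label{t:main}
Any two elements of $\fE$ have the same domain and are positive multiples
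of each other. Every element of $\fE$ is scale invariant.
\end{theorem}

\begin{corollary}\label{c:proc}
Let $X$ and $Y$ be $\mu$-symmetric Feller diffusions on $F$ whose Dirichlet
forms belong to $\fE$. There is $\lam>0$ such that, from every starting
point, $(Y_t)$ and $(X_{\lam t})$ have the same law.
\end{corollary}

The fact that $\fE$ contains the forms constructed in \cite{BB1,BB4,KZ} is
a separate result, \cite[Proposition 1.1]{BBKT}. We neither use nor reprove
it.

Section \ref{s:prelim} contains the definitions and some elementary lemmas.
In Section \ref{s:est} we compare an element of $\fE$ with discrete
energies, and Section \ref{s:uni} deduces Theorem \ref{t:main}. Beyond
basic definitions, all that we take from the theory of Dirichlet forms is
the pair of textbook formulas \eqref{e:sup} and \eqref{e:sigma}.

Here is the idea. Parametrize the cells of level $n$ by maps
$\psi_Q:F\to Q\cap F$, chosen so that the maps of adjacent cells are mirror
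images. For a continuous function $f$ put
$$ D_n(f)=\min_{x\in F}\sum_{Q\sim Q'}
   \big(f(\psi_Q(x))-f(\psi_{Q'}(x))\big)^2 . $$
No Dirichlet form appears in this definition. Each difference
$f\circ\psi_Q-f\circ\psi_{Q'}$ vanishes on a face of $F$. By folding along
diagonals we make them all vanish on $\{x_1=0\}$, without changing them on
$\{x_1=1\}$. The square root of the sum of their squares is then zero on
the first face and at least $D_n(f)^{1/2}$ on the second. It is therefore a
test function for the conductance $\gam_n(\sE)$ across a cell, and we get
$\gam_n(\sE)D_n(f)\le 8d\,\sE(f,f)$. Interpolation gives an inequality in
the other direction as $n\to\infty$. So, up to constants, $\sE$ is
determined by the numbers $\gam_n(\sE)$, and to compare two forms we need
only compare two sequences. We never have to estimate these numbers.

The new points are the definition of $D_n$, with its minimum over $x$, and
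this test function. The remaining ingredients are adapted from earlier
work. The folded forms and the subtraction argument are from \cite{BBKT}.
Reflection in a diagonal underlies the corner moves of \cite{BB1,BB4}, and
reflections and folding are applied to families of curves in \cite{BK}. The
interpolation follows \cite{BB3} and \cite[Section 4.6]{BBKT}. It is used
in \cite[Section 4]{CCQ}, together with the forms $\sE^{(n)}$ defined
below, to bound the ratio of two Dirichlet forms. Estimates which place an
energy between a supremum and a lower limit of discrete energies are
familiar from constructions such as \cite{KZ,GY}.

The constants $C_1$ and $C_2$ keep their values throughout, and depend only
on $d$.

\section{Preliminaries}\label{s:prelim}

\subsection{Two lemmas on local Dirichlet forms}

In this subsection $F$ can be any compact metric space, and $\mu$ any Borel
probability measure with full support. We write $L^2=L^2(F,\mu)$ and use
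the terminology of \cite{FOT}. Given a non-negative symmetric form
$(\sE,\sF)$, set $\sE(f)=\sE(f,f)$ for $f\in\sF$ and $\sE(f)=\infty$ for
$f\in L^2\setminus\sF$. We give $\sF$ the norm
$(\sE(f)+\|f\|_2^2)^{1/2}$, and put $\sF_c=\sF\cap C(F)$.

Let $\fD$ be the class of Dirichlet forms on $L^2$ which are
{\sl regular} ($\sF_c$ is dense in $\sF$ and in $C(F)$),
{\sl local} ($\sE(u,v)=0$ if $u,v\in\sF$ have disjoint supports), and
{\sl conservative} (which here amounts to $\sE(1)=0$).

A densely defined closed form with semigroup $(T_t)$ satisfies
\begin{equation}\label{e:sup}
 \sE(f)=\sup_{t>0}\,t^{-1}\langle f-T_tf,f\rangle,\qquad f\in L^2,
\end{equation}
by \cite[Lemma 1.3.4]{FOT}. In particular it is lower semicontinuous on
$L^2$. If $\sE\in\fD$, then \cite[Lemma 1.4.1]{FOT} and $T_t1=1$ give
positive measures $\sigma_t$ on $F\times F$ with
\begin{equation}\label{e:sigma}
 \langle f-T_tf,f\rangle=\frac12\int (f(x)-f(y))^2\,\sigma_t(dx,dy),
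 \qquad f\in C(F).
\end{equation}
These two formulas imply the following contraction property.
\begin{itemize}
\item[(C)] If $u_1,\dots,u_k\in\sF_c$ and
$|v(x)-v(y)|^2\le\sum_j|u_j(x)-u_j(y)|^2$ for all $x,y\in F$, then
$v\in\sF_c$ and $\sE(v)\le\sum_j\sE(u_j)$.
\end{itemize}
Hence $\sF_c$ is closed under products and truncation. Given two disjoint
compact sets, regularity and truncation yield a function in $\sF_c$, with
values in $[0,1]$, which is $0$ on the first set and $1$ on the second.

The first lemma is a standard consequence of locality.

\begin{lemma}\label{l:cut}
Let $\sE\in\fD$, let $U\subset F$ be open, and let $u\in\sF_c$ vanish on
the boundary of $U$ in $F$. Then $v=u1_U$ and $w=u1_{F\setminus U}$ belong
to $\sF_c$, and $\sE(v-w)=\sE(u)$.
\end{lemma}

\begin{proof}
For $\eps>0$ the function $u_\eps=u-((-\eps)\vee u\wedge\eps)$ is supported
in $K=\{|u|\ge\eps\}$. As $K$ misses the boundary of $U$, the sets
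$K\cap U$ and $K\setminus U$ are compact. Take $\chi\in\sF_c$ equal to $1$
on $K\cap U$ and to $0$ on $K\setminus U$. Then $u_\eps1_U=\chi u_\eps$ and
$u_\eps1_{F\setminus U}=(1-\chi)u_\eps$ lie in $\sF_c$ and have disjoint
supports, so
$$ \sE(u_\eps1_U)+\sE(u_\eps1_{F\setminus U})=\sE(u_\eps)\le\sE(u). $$
As $\eps\to0$ these functions converge uniformly to $v$ and $w$. Therefore
$v,w\in\sF_c$ and $\sE(v)+\sE(w)\le\sE(v+w)$, that is, $\sE(v,w)\ge0$.
The same argument with $v-w$ in place of $u$ gives $\sE(v,-w)\ge0$. Thus
$\sE(v,w)=0$, and $\sE(v-w)=\sE(v+w)$.
\end{proof}

The second is a version of \cite[Theorem 2.1]{BBKT}.

\begin{lemma}\label{l:diff}
Let $\sA,\sB\in\fD$ have the same domain $\sF$, and suppose that
$\sA\le\theta\sB$ for some $\theta\in(0,1)$. Then $\sC=\sB-\sA$, with
domain $\sF$, belongs to $\fD$.
\end{lemma}

\begin{proof}
Since $(1-\theta)\sB\le\sC\le\sB$, the form $\sC$ is non-negative and
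closed, and $\sF_c$ has the required density properties. Clearly $\sC$ is
local and $\sC(1)=0$. It remains to show that $\sC(\bar u)\le\sC(u)$ for
$u\in\sF$, where
$$ \bar u=0\vee u\wedge1=\tfrac12\big(1+|u|-|u-1|\big). $$
Let $u\in\sF_c$. Applying Lemma \ref{l:cut} to $\sA$ and to $\sB$, with
$U=\{u>0\}$, we find $\sC(|u|)=\sC(u)$. Likewise
$\sC(|u-1|)=\sC(u-1)=\sC(u)$. The triangle inequality for $\sC^{1/2}$ now
gives $\sC(\bar u)\le\sC(u)$. For general $u\in\sF$ take $u_k\in\sF_c$
converging to $u$ in $\sF$. Then $\bar u_k\to\bar u$ in $L^2$, and lower
semicontinuity completes the proof.
\end{proof}

\subsection{Generalized Sierpinski carpets}

Fix integers $d\ge2$ and $L\ge3$. Let $F_0=[0,1]^d$, and let $G$ be its
group of isometries. For $n\ge0$ let $\sQ_n$ consist of the cubes
$Q=L^{-n}(k+F_0)$, $k\in\bZ^d$, and for such a cube put
$\Psi_Q(x)=L^{-n}(k+x)$. Two cubes of $\sQ_n$ are {\sl adjacent}, written
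$Q\sim Q'$, if their intersection has dimension $d-1$. Let
$F_1\subset F_0$ be a union of $m$ cubes of $\sQ_1$ satisfying the
hypotheses of \cite{BBKT}:
\begin{itemize}
\item[(H1)] $g(F_1)=F_1$ for each $g\in G$.
\item[(H2)] $F_1$ has connected interior.
\item[(H3)] If $n\ge1$ and a cube $B\subset F_0$ is made up of $2^d$ cubes
of $\sQ_n$, then the interior of $F_1\cap B$ is empty or connected.
\item[(H4)] $[0,1]\times\{0\}^{d-1}\subset F_1$.
\end{itemize}
Inductively, let $\sQ_n(F)$ be the set of the $m^n$ cubes of $\sQ_n$ which
make up $F_n$, and let $F_{n+1}=\bigcup_{Q\in\sQ_n(F)}\Psi_Q(F_1)$. The GSC
is $F=\bigcap_nF_n$, and $\mu$ is the weak limit of the normalized Lebesgue
measures on the $F_n$. Thus $F$ is the union of the sets $\Psi_Q(F)$,
$Q\in\sQ_n(F)$, and $\mu$ is the average of its images under these maps. By
(H1), $F$ and $\mu$ are $G$-invariant, and by (H1) and (H4), $F$ contains
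the vertices of $F_0$. A {\sl face} of $F$ is one of the $2d$ sets
$F\cap\{x_i=0\}$, $F\cap\{x_i=1\}$.

Define $\pi_n:F_0\to F_0$ by
$$ \pi_n(x)_i={\rm dist}(L^nx_i,2\bZ),\qquad 1\le i\le d. $$
The restriction of $\pi_n$ to a cube $Q\in\sQ_n(F)$ is a similitude onto
$F_0$. Let $\psi_Q:F_0\to Q$ be its inverse. Since $\psi_Q=\Psi_Q\circ g$
for some $g\in G$, the sets $\psi_Q(F)$ have union $F$, and
\begin{equation}\label{e:cells}
 \pi_n(F)=F,\qquad \psi_Q(F)=Q\cap F,\qquad
 \int f\,d\mu=m^{-n}\sum_{Q\in\sQ_n(F)}\int f\circ\psi_Q\,d\mu .
\end{equation}
So $f\mapsto f\circ\psi_Q$ is bounded on $L^2$, and $u\mapsto u\circ\pi_n$
is an isometry of $L^2$ into itself.

As ${\rm dist}(s,2\bZ)\equiv\pm s$ modulo $2$, we have
$\pi_k\circ\pi_n=\pi_{n+k}$. It follows that the maps $\psi_R$,
$R\in\sQ_{n+k}(F)$, are exactly the maps $\psi_Q\circ\psi_P$ with
$Q\in\sQ_n(F)$ and $P\in\sQ_k(F)$. Finally, if $Q\sim Q'$ then $\psi_Q$ and
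$\psi_{Q'}$ both invert the restriction of $\pi_n$ to $Q\cap Q'$. Hence
\begin{equation}\label{e:face}
 \psi_Q=\psi_{Q'}\ \hbox{ on some face of $F$ whenever } Q\sim Q'.
\end{equation}

Hypothesis (H3) is needed only for the next lemma. Its consequences and
equivalent forms are studied in \cite{Kaj}.

\begin{lemma}\label{l:chain}
If $Q,Q'\in\sQ_n(F)$ both contain a point $z$, there is a chain
$Q=Q_0\sim Q_1\sim\dots\sim Q_r=Q'$ of cubes of $\sQ_n(F)$ which all
contain $z$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Let $n=1$. A coordinate of $z$ which is not one
of $1/L,\dots,(L-1)/L$ lies in just one interval $[j/L,(j+1)/L]$ with
$0\le j<L$, and we replace it by $j/L+L^{-2}$. This does not change which
cubes of $\sQ_1(F)$ contain $z$. Now $B=z+[-L^{-3},L^{-3}]^d$ lies in
$F_0$, and meets only those cubes of $\sQ_1$ that contain $z$. The interior
of $F_1\cap B$ is connected by (H3). Being open in $\bR^d$, it stays
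connected when the $(d-2)$-dimensional faces of the cubes of $\sQ_1$ are
removed. A path in what remains, from the interior of $Q$ to that of $Q'$,
gives the chain.

Assume the lemma for $n$, and let $Q,Q'\in\sQ_{n+1}(F)$. Join the cubes of
$\sQ_n(F)$ containing them by a chain $P_0\sim\dots\sim P_s$ of cubes
containing $z$. Reflection in the hyperplane between $P_{i-1}$ and $P_i$
fixes $z$, and by (H1) it takes the cubes of $\sQ_{n+1}(F)$ in $P_{i-1}$ to
those in $P_i$. Any of these cubes which contains $z$ is adjacent to its
image. Reflecting $Q$ successively, we obtain a chain of the required kind
from $Q$ to a cube inside $P_s$. The case $n=1$, transferred to $P_s$ by
$\Psi_{P_s}$, joins that cube to $Q'$.
\end{proof}

\subsection{$F$-invariant Dirichlet forms}

A {\sl cell of level $n$} is a set $S=Q\cap F$ with $Q\in\sQ_n(F)$. The
folding map of \cite{BBKT} from $F$ onto $S$ is
$\varphi_S=\psi_Q\circ\pi_n$. For a Dirichlet form $(\sE,\sF)$ on $L^2$ and
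a function $u$ on $S$, put $\sE^S(u)=m^{-n}\sE(u\circ\varphi_S)$, and let
$\sF^S=\{u:u\circ\varphi_S\in\sF\}$.

\begin{definition}\label{d:inv}
The form $\sE$ is {\sl $F$-invariant} if for every $n\ge0$:
\begin{itemize}
\item[(1)] $f|_S\in\sF^S$ for each $f\in\sF$ and each cell $S$ of level $n$;
\item[(2)] when an isometry $\Phi$ of $\bR^d$ carries a cell $S_1$ of level
$n$ onto a cell $S_2$ of level $n$, possibly the same one, each
$u\in\sF^{S_2}$ satisfies $u\circ\Phi\in\sF^{S_1}$ and
$\sE^{S_1}(u\circ\Phi)=\sE^{S_2}(u)$;
\item[(3)] $\sE(f)=\sum_S\sE^S(f|_S)$ for $f\in\sF$, the sum being over
the cells of level $n$.
\end{itemize}
The non-zero $F$-invariant elements of $\fD$ form the class $\fE$.
\end{definition}

\begin{definition}\label{d:scale}
The form $\sE$ is {\sl scale invariant} if there is $c>0$ such that, for
all $f\in\sF$, the functions $f\circ\Psi_Q$, $Q\in\sQ_1(F)$, are in $\sF$
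and $\sum_{Q\in\sQ_1(F)}\sE(f\circ\Psi_Q)=c\,\sE(f)$.
\end{definition}

It is convenient to move the forms $\sE^S$ back to $F$. Set
$$ \sE^{(n)}(u)=m^{-n}\sE(u\circ\pi_n),\qquad
   \sF^{(n)}=\{u\in L^2:u\circ\pi_n\in\sF\}, $$
so that $\sE^{(0)}=\sE$ and $\sE^S(u)=\sE^{(n)}(u\circ\psi_Q)$. The convex
hull of $Q\cap F$ is $Q$, so the isometries of $Q_1\cap F$ onto $Q_2\cap F$
in (2) are the maps $\psi_{Q_2}\circ g\circ\psi_{Q_1}^{-1}$, $g\in G$.
Therefore $\sE$ is $F$-invariant if and only if, for every $n\ge0$,
\begin{align}
 \sE^{(n)}(u\circ g)&=\sE^{(n)}(u), && u\in L^2,\ g\in G, \label{e:sym}\\
 \sE(f)&=\sum_{Q\in\sQ_n(F)}\sE^{(n)}(f\circ\psi_Q), && f\in\sF.
 \label{e:sum}
\end{align}

The next result corresponds to \cite[Proposition 2.20]{BBKT}; see also
\cite[Section 3]{CCQ}.

\begin{proposition}\label{p:fold}
If $\sE\in\fE$, then $\sE^{(n)}\in\fE$ for every $n\ge0$.
\end{proposition}

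\begin{proof}
The isometry $u\mapsto u\circ\pi_n$ fixes constants, commutes with
truncation, and preserves disjointness of supports. So $\sE^{(n)}$ is
closed, Markovian and local, and $\sE^{(n)}(1)=0$. For a fixed
$Q\in\sQ_n(F)$, the map $f\mapsto f\circ\psi_Q$ is a left inverse of this
isometry. It is a bounded surjection from $C(F)$ to $C(F)$ and, by
\eqref{e:cells} and \eqref{e:sum}, from $\sF$ to $\sF^{(n)}$. The image of
$\sF_c$ is thus dense in both $C(F)$ and $\sF^{(n)}$, and
$\sE^{(n)}\in\fD$. By \eqref{e:sum}, $\sE^{(n)}$ is not zero.

Since $(\sE^{(n)})^{(k)}=\sE^{(n+k)}$, the form $\sE^{(n)}$ satisfies
\eqref{e:sym}. If $u\in\sF^{(n)}$, then \eqref{e:sum} at level $n+k$,
applied to $u\circ\pi_n$, gives
$$ \sE^{(n)}(u)
 =m^{-n}\sum_{Q\in\sQ_n(F)}\sum_{P\in\sQ_k(F)}
   \sE^{(n+k)}(u\circ\pi_n\circ\psi_Q\circ\psi_P)
 =\sum_{P\in\sQ_k(F)}\sE^{(n+k)}(u\circ\psi_P). $$
This is \eqref{e:sum} for $\sE^{(n)}$.
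\end{proof}

\section{Discrete energies and $F$-invariant Dirichlet forms}\label{s:est}

Let $A(t)=F\cap\{x_1=t\}$. For $\sE\in\fE$ the conductance across a cell of
level $n$ is
\begin{equation}\label{e:gam}
 \gam_n(\sE)=\inf\big\{\sE^{(n)}(h): h\in\sF^{(n)}_c,\ 0\le h\le1,\
 h|_{A(0)}=0,\ h|_{A(1)}=1\big\}.
\end{equation}
It is finite because $\sE^{(n)}$ is regular; we do not need to know that it
is positive. For $f\in C(F)$ and $x\in F$ let
$$ D_n(f,x)=\sum_{Q\sim Q'}\big(f(\psi_Q(x))-f(\psi_{Q'}(x))\big)^2,
   \qquad D_n(f)=\min_{x\in F}D_n(f,x), $$
where the sum is over unordered pairs of adjacent cubes of $\sQ_n(F)$.
In this section we prove the following.

\begin{theorem}\label{t:est}
Let $C_1=2^{4d-1}d^2$. For every $\sE\in\fE$ and $f\in C(F)$,
\begin{equation}\label{e:est}
 \frac1{8d}\,\sup_{n\ge0}\gam_n(\sE)D_n(f)\ \le\ \sE(f)\ \le\
 C_1\liminf_{n\to\infty}\gam_n(\sE)D_n(f).
\end{equation}
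\end{theorem}

The terms in \eqref{e:est} are allowed to be infinite. In particular, the
theorem asserts that $f\in\sF$ when the right side is finite.

\subsection{Reflection and the lower bound}

\begin{lemma}\label{l:refl}
Let $\sE\in\fE$, and let $u\in\sF_c$ vanish on some face of $F$. Then there
is $\wt u\in\sF_c$ with
$$ \wt u=0\ \hbox{ on }A(0),\qquad \wt u=u\ \hbox{ on }A(1),\qquad
   \sE(\wt u)\le2\sE(u). $$
\end{lemma}

\begin{proof}
If the face is $A(0)$ take $\wt u=u$, and if it is $A(1)$ take $\wt u=0$.
Otherwise it is $F\cap\{\ell=0\}$, where $\ell(x)$ is $x_i$ or $1-x_i$ for
some $i\ge2$. Let $g\in G$ be the reflection in the hyperplane
$\{x_1=\ell(x)\}$. It exchanges the values of $x_1$ and $\ell(x)$. Define
$$ \wt u(x)=\begin{cases} u(x)&\hbox{if } x_1\ge\ell(x),\\
                          u(g(x))&\hbox{if } x_1\le\ell(x).\end{cases} $$
On $A(1)$ the first line applies. On $A(0)$ the second applies, and gives
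$0$ because $\ell(g(x))=x_1=0$.

Put $s=\frac12(u+u\circ g)$ and $a=\frac12(u-u\circ g)$, which are in
$\sF_c$ by \eqref{e:sym}, and let $U=\{x\in F:x_1>\ell(x)\}$. Then $a$
vanishes on the boundary of $U$, and
$\wt u=s+(a1_U-a1_{F\setminus U})$. By Lemma \ref{l:cut}, $\wt u\in\sF_c$
and
\[ \sE(\wt u)\le2\sE(s)+2\sE(a)=\sE(u)+\sE(u\circ g)=2\sE(u). \qedhere \]
\end{proof}

\begin{proof}[Proof of the first inequality in \eqref{e:est}]
Fix $n$. We may assume that $f\in\sF_c$ and $D_n(f)>0$. For each pair
$e=\{Q,Q'\}$ of adjacent cubes of $\sQ_n(F)$, taken in either order, let
$u_e=f\circ\psi_Q-f\circ\psi_{Q'}$. This function is in $\sF^{(n)}_c$ by
\eqref{e:sum}, and vanishes on a face by \eqref{e:face}. By
Proposition \ref{p:fold} we can apply Lemma \ref{l:refl} to $\sE^{(n)}$ and
$u_e$. Set
$$ v=\Big(\sum_e\wt u_e^{\,2}\Big)^{1/2}. $$
Then $v=0$ on $A(0)$, while $v(x)^2=D_n(f,x)\ge D_n(f)$ for $x\in A(1)$.
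By (C), $v\in\sF^{(n)}_c$ and
$$ \sE^{(n)}(v)\le\sum_e\sE^{(n)}(\wt u_e)\le2\sum_e\sE^{(n)}(u_e)
 \le 8d\sum_{Q\in\sQ_n(F)}\sE^{(n)}(f\circ\psi_Q)=8d\,\sE(f). $$
In the third inequality we used
$\sE^{(n)}(u_e)\le2\sE^{(n)}(f\circ\psi_Q)+2\sE^{(n)}(f\circ\psi_{Q'})$ and
the fact that a cube is adjacent to at most $2d$ others. Taking
$h=1\wedge(D_n(f)^{-1/2}v)$ in \eqref{e:gam} gives
$\gam_n(\sE)\le 8d\,\sE(f)/D_n(f)$.
\end{proof}

\subsection{Interpolation and the upper bound}

\begin{proof}[Proof of the second inequality in \eqref{e:est}]
Fix $n$, and choose $h$ as in \eqref{e:gam} with
\begin{equation}\label{e:h}
 \sE^{(n)}(h)D_n(f)\le\gam_n(\sE)D_n(f)+2^{-n}.
\end{equation}

{\sl Step 1: a partition of unity.}
Let $h_i$ be the composition of $h$ with the exchange of the coordinates
$x_1$ and $x_i$. For $a\in\{0,1\}^d$ define
$$ b_a=\prod_{i:\,a_i=1}h_i\prod_{i:\,a_i=0}(1-h_i). $$
These functions are non-negative and have sum $1$, and $b_a(y)=0$ if
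$y_i=1-a_i$ for some $i$. Also
$|b_a(y)-b_a(y')|^2\le d\sum_i|h_i(y)-h_i(y')|^2$. So by (C) and
\eqref{e:sym}, $b_a\in\sF^{(n)}_c$ and
\begin{equation}\label{e:b}
 \sE^{(n)}(b_a)\le d^2\sE^{(n)}(h).
\end{equation}

Let $V$ be the set of vertices of the cubes of $\sQ_n(F)$. For $z\in V$ we
have $\pi_n(z)\in\{0,1\}^d$ and $b_{\pi_n(z)}\circ\pi_n\in\sF_c$. This
function vanishes at every $y\in F$ with $\|y-z\|_\infty=L^{-n}$, since
then $\pi_n(y)_i=1-\pi_n(z)_i$ for some $i$. Hence, by Lemma \ref{l:cut},
$$ \chi_z=(b_{\pi_n(z)}\circ\pi_n)\,1_{\{y:\,\|y-z\|_\infty<L^{-n}\}} $$
belongs to $\sF_c$. For $Q\in\sQ_n(F)$ we have $\chi_z\circ\psi_Q=b_a$ if
$z$ is the vertex $\psi_Q(a)$ of $Q$, and $\chi_z\circ\psi_Q=0$ if $z$ is
not a vertex of $Q$.

\smallskip
{\sl Step 2: approximation of $f$.}
Choose $x\in F$ with $D_n(f,x)=D_n(f)$, and write $c_Q=f(\psi_Q(x))$. For
each $z\in V$ pick a cube $P\in\sQ_n(F)$ containing $z$, and set
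$c(z)=c_P$. Let
$$ f_n=\sum_{z\in V}c(z)\chi_z\in\sF_c. $$
By Step 1,
\begin{equation}\label{e:fn}
 f_n\circ\psi_Q=\sum_a c(\psi_Q(a))\,b_a
 =c_Q+\sum_a\big(c(\psi_Q(a))-c_Q\big)b_a .
\end{equation}
Thus $f_n(y)$ is a convex combination of values $f(y')$ with
$\|y'-y\|_\infty\le2L^{-n}$, and so $f_n\to f$ uniformly as $n\to\infty$.

\smallskip
{\sl Step 3: the energy of $f_n$.}
For $z\in V$ let $\delta_z$ be the sum of $(c_P-c_{P'})^2$ over the
unordered pairs $P\sim P'$ in $\sQ_n(F)$ with $z\in P\cap P'$. Adjacent
cubes share $2^{d-1}$ vertices, so $\sum_z\delta_z=2^{d-1}D_n(f)$. At most
$2^d$ cubes contain $z$, so a shortest chain in Lemma \ref{l:chain} has
fewer than $2^d$ steps. By the Cauchy--Schwarz inequality,
$(c(z)-c_Q)^2\le2^d\delta_z$ whenever $z$ is a vertex of $Q$. From
\eqref{e:fn} and \eqref{e:b} we now obtain
$$ \sE^{(n)}(f_n\circ\psi_Q)
 \le2^d\sum_a\big(c(\psi_Q(a))-c_Q\big)^2\sE^{(n)}(b_a)
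 \le 2^{2d}d^2\,\sE^{(n)}(h)\sum_{z\in V\cap Q}\delta_z. $$
Summing over $Q$, and using \eqref{e:sum} and \eqref{e:h},
$$ \sE(f_n)\le2^{3d}d^2\,\sE^{(n)}(h)\sum_{z\in V}\delta_z
 \le C_1\big(\gam_n(\sE)D_n(f)+2^{-n}\big). $$
Since $\sE(f)\le\liminf_n\sE(f_n)$, the proof is complete.
\end{proof}

\section{Uniqueness}\label{s:uni}

For $\sA,\sB\in\fE$, the inequality $\sA\le\sB$ will mean that
$\sA(f)\le\sB(f)$ for all $f\in L^2$, infinite values being allowed. Define
$$ \lam(\sB|\sA)=\sup\{t>0:t\sA\le\sB\}, $$
with $\sup\emptyset=0$, and let $C_2=8dC_1$.

\begin{proposition}\label{p:comp}
Let $\sA,\sB\in\fE$ and $\lam=\lam(\sB|\sA)$.
\begin{itemize}
\item[\rm(a)] At least one of the inequalities $\sA\le C_2\sB$ and
$\sB\le C_2\sA$ holds.
\item[\rm(b)] We have $0<\lam<\infty$ and
$\lam\sA\le\sB\le C_2^2\lam\sA$. In particular $\sA$ and $\sB$ have the
same domain.
\end{itemize}
\end{proposition}

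\begin{proof}
(a) After exchanging $\sA$ and $\sB$ if necessary, we have
$\gam_n(\sA)\le\gam_n(\sB)$ for infinitely many $n$. For $f\in C(F)$,
Theorem \ref{t:est} then gives
$$ \sA(f)\le C_1\liminf_{n\to\infty}\gam_n(\sA)D_n(f)
   \le C_1\sup_n\gam_n(\sB)D_n(f)\le C_2\sB(f). $$
As $\sB$ is regular and $\sA$ is lower semicontinuous, the inequality
$\sA(f)\le C_2\sB(f)$ extends to the domain of $\sB$. Outside that domain
it is trivial.

(b) If $\lam=\infty$, then $\sA$ vanishes on the domain of $\sB$, which is
dense in $L^2$. By lower semicontinuity $\sA=0$, contrary to $\sA\in\fE$.
So $\lam<\infty$. Let $t>\lam$, and apply (a) to $C_2t\sA$ and $\sB$. Since
$t\sA\le\sB$ is false, we must have $\sB\le C_2^2t\sA$. If $\lam$ were $0$,
then $\sB$ would vanish on the domain of $\sA$, which is impossible for the
same reason as before. So $\lam>0$, and letting $t\downarrow\lam$ gives
$\sB\le C_2^2\lam\sA$. The inequality $\lam\sA\le\sB$ follows from the
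definition of $\lam$.
\end{proof}

We finish with the subtraction argument of \cite[Section 5]{BBKT}.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\sA,\sB\in\fE$ and $\lam=\lam(\sB|\sA)$. By
Proposition \ref{p:comp}(b) the two forms have a common domain and
$0<\lam<\infty$. For $0<t<\lam$ consider $\sC=\sB-t\sA$ on this domain.
Since $t\sA\le(t/\lam)\sB$, the form $\sC$ is non-zero, and it is in $\fD$
by Lemma \ref{l:diff}. Conditions \eqref{e:sym} and \eqref{e:sum} pass to
linear combinations of forms with a common domain, so $\sC\in\fE$. Clearly
$\lam(\sC|\sA)=\lam-t$. Proposition \ref{p:comp}(b), applied to $\sA$ and
$\sC$, therefore gives
$$ \sB-t\sA\le C_2^2(\lam-t)\sA. $$
Letting $t\uparrow\lam$ we obtain $\sB\le\lam\sA$, and hence $\sB=\lam\sA$.

Now let $\sE\in\fE$. By Proposition \ref{p:fold} and what we have just
proved, $\sF^{(1)}=\sF$ and $\sE^{(1)}=\rho\sE$ for some $\rho>0$. Each
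$\Psi_Q$ has the form $\psi_Q\circ g$ with $g\in G$. So for $f\in\sF$,
\eqref{e:sym} and \eqref{e:sum} give
$$ \sum_{Q\in\sQ_1(F)}\sE(f\circ\Psi_Q)
  =\rho^{-1}\sum_{Q\in\sQ_1(F)}\sE^{(1)}(f\circ\psi_Q)=\rho^{-1}\sE(f). $$
In particular each $f\circ\Psi_Q$ is in $\sF$, and $\sE$ is scale invariant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:proc}]
By Theorem \ref{t:main} there is $\lam>0$ such that the semigroups satisfy
$T^Y_t=T^X_{\lam t}$ on $L^2$. If $f\in C(F)$, then $T^Y_tf$ and
$T^X_{\lam t}f$ are continuous and agree $\mu$-a.e., so they agree
everywhere. The continuous Markov processes $(Y_t)$ and $(X_{\lam t})$ thus
have the same transition function, and hence the same law from each point.
\end{proof}

\begin{remark}
The proof shows that $\gam_n(\sE)=\rho^n\gam_0(\sE)$. Moreover
$\gam_0(\sE)>0$, since otherwise \eqref{e:est} would force $\sE=0$. So a
continuous function $f$ belongs to $\sF$ exactly when
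$\sup_n\rho^nD_n(f)<\infty$. The Harnack inequality and heat kernel bounds
of \cite{BB4,BBKT} are finer information, which our argument does not
recover.
\end{remark}

\end{document}
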